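\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\tri}{\PP\mathcal H^{tri}_{3k+1}}
\newcommand{\piorb}{\pi_1^{orb}}
\newcommand{\cj}[1]{{}^{#1}}

\begin{document}

\title{$\pi_1$ and asphericity of trigonal loci of abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trigonal curves of genus $3k+1$ with a canonical divisor which is a multiple of a trigonal divisor form three loci, of types $(6k)$, $(4k,2k)$ and $(2k,2k,2k)$. We prove L\"onne's conjecture that the fundamental group of the second locus is a secondary braid group, and we give a finite presentation for the third. We also show that for $k\geq3$ none of the three loci is aspherical.
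\end{abstract}

\maketitle

\section{Introduction}

Kontsevich and Zorich asked what the fundamental groups of strata of abelian differentials are, and whether the strata are aspherical. Looijenga and Mondello \cite{lm} answered both questions for most strata of genus $3$. Recently Chen, Huang, Qiu and Yu \cite{chqy} found many strata which are not aspherical, among them the principal strata of genus at least $3$.

We study the two questions for the trigonal loci introduced by L\"onne \cite{lo}. A pair $(C,D)$ of a curve and an effective canonical divisor is \emph{strictly trigonal} if $C$ is not hyperelliptic and $D$ is a multiple of a divisor in a $g^1_3$ on $C$. Such pairs have genus $3k+1$ with $k\geq1$, and they form the loci
\[
\tri(6k),\qquad \tri(4k,2k),\qquad \tri(2k,2k,2k).
\]
Their topology is governed by the following secondary braid groups in the sense of Baader and L\"onne \cite{bal}.

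\begin{defi}
The group $G_m$ has generators $t_1,\dots,t_m$ and relations
\[
\begin{array}{ll}
t_it_j=t_jt_i & \text{for } |i-j|>2,\\
t_it_jt_i=t_jt_it_j & \text{for } |i-j|\leq2,\\
t_it_{i+1}t_{i+2}t_i=t_{i+1}t_{i+2}t_it_{i+1}\quad & \text{for } 1\leq i\leq m-2.
\end{array}
\]
\end{defi}

The main theorem of \cite{lo} presents the three loci as quotients of discriminant complements. For type $(6k)$, L\"onne deduces that the orbifold fundamental group is a central quotient of $G_{6k+2}$; the case $k=1$ is due to Giannini. For type $(2k,2k,2k)$ he obtains a quotient of a semi-direct product, but the action in it is left undetermined. For type $(4k,2k)$ the group is the subject of \cite[Conj.~1.6]{lo}. Our first result is that conjecture.

\begin{thm}\label{two}
For every $k\geq1$,
\[
\piorb\,\tri(4k,2k)\quad\cong\quad G_{6k+3}.
\]
\end{thm}

The second result determines the remaining group.

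\begin{thm}\label{three}
Let $k\geq1$, $m=6k+4$ and $w=t_1\cdots t_m$. The group $\piorb\,\tri(2k,2k,2k)$ is obtained from $G_m$ by adding generators $\theta,\psi$ and relations
\begin{gather*}
\theta^2=w,\qquad \theta^{6k+6}=\psi^3=1,\qquad \theta t_i\theta^{-1}=t_{i+1}\quad(i<m),\\
\psi t_j\psi^{-1}=t_jt_{j+1}t_j^{-1},\qquad \psi t_{j+1}\psi^{-1}=t_j\quad(j\text{ odd}).
\end{gather*}
The element $w^{3k+3}$ is central in $G_m$, and there is an exact sequence
\[
1\to G_m/\langle w^{3k+3}\rangle\to\piorb\,\tri(2k,2k,2k)\to \ZZ/2*\ZZ/3\to1 .
\]
\end{thm}

These groups turn out to be too large for the dimensions of the loci.

\begin{thm}\label{nonasph}
For every $k\geq3$, none of the orbifolds $\tri(6k)$, $\tri(4k,2k)$ and $\tri(2k,2k,2k)$ is aspherical.
\end{thm}

We do not settle asphericity for $k\leq2$. Some bound is needed, because for $k=1$ the first locus is a $\CC^*$-quotient of the discriminant complement of $E_8$, which is aspherical by Deligne's theorem. We expect the bound $k\geq3$ to be sharp. Indeed $k=2$ leads to the unimodal singularity $y^3+x^8$, whose discriminant complement is aspherical if a conjecture of Allcock holds \cite{al}.

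We begin with computations in $G_m$. Then a Lefschetz argument reduces Theorems \ref{two} and \ref{three} to the curves $Y^3-3Y+Q(X)=0$, that is, to polynomials $Q$ whose critical values avoid $\pm2$. We describe this space by chords in a disc and read off the presentations. The last section constructs free abelian subgroups of large rank.

Several ideas are borrowed. Families with separated variables are used for Brieskorn--Pham singularities in \cite{hab}, following Hefez and Lazzeri. For one forbidden critical value, our chords are the band generators of \cite{bkl}; see \cite{dm} for their relation to polynomials. Large abelian subgroups are a classical obstruction to asphericity of arrangements \cite{fr}. Ours are modelled on curves $y^3+q(x)=0$ with many $E_8$ points, and the exceptionally large Milnor numbers of isotrivial trigonal curves were noted by Degtyarev \cite{de}.

\section{secondary braid groups}

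We write $\cj gx=gxg^{-1}$ and say that $a,b$ \emph{braid} if $aba=bab$. The Hurwitz move
\[
H(a,b)=(\cj ab,\,a)
\]
commutes with simultaneous conjugation and preserves the product $ab$. It also preserves the set of braiding pairs, and on this set $H^2(a,b)=(b,\cj ab)=\cj{ab}(a,b)$ and $H^3=\mathrm{id}$.

Let $T(a,b,c)$ be the relation that $b$ commutes with $\cj ca$.

\begin{lemma}\label{triangle}
Suppose that $a,c$ braid.
\begin{enumerate}
\item If $T(a,b,c)$ holds, then $\cj{abc}a=c$ and $\cj{ca}(b,c)=H(a,b)$. Moreover $a,b$ braid if and only if $b,c$ do.
\item If $a,b,c$ braid pairwise, then $T(a,b,c)$ is equivalent to $abca=bcab$ and is invariant under cyclic permutation.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=\cj ca$, so that $ca=ec=ae$. If $b$ commutes with $e$, then $abca=abec=aebc=cabc$. Also $\cj{ca}b=\cj ab$, $\cj{ca}c=a$ and $\cj e(c,b)=(a,b)$. This proves (1).

The relation $T(a,b,c)$ reads $aba^{-1}ca=cab$, and $T(c,a,b)$ reads $abc=bcb^{-1}ab$. As $aba^{-1}=b^{-1}ab$, both are equivalent to $abca=bcab$.
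\end{proof}

\begin{lemma}\label{shift}
Let $m\geq2$ and $w=t_1\cdots t_m\in G_m$. Then
\[
\cj wt_i=t_{i+2}\quad(i\leq m-2),\qquad \cj{w^2}(t_{m-1},t_m)=H^{m+2}(t_1,t_2).
\]
\end{lemma}

\begin{proof}
The first formula follows from Lemma \ref{triangle}(1) and the commutation relations. The commutation relations also give
\[
w^2=(t_1t_2)\,(t_3t_1)(t_4t_2)\cdots(t_mt_{m-2})\,(t_{m-1}t_m).
\]
The first factor acts as $H^2$ on $(t_1,t_2)$, and the last acts as $H^2$ on $(t_{m-1},t_m)$. The factor $t_{i+2}t_i$ conjugates $(t_{i+1},t_{i+2})$ to $H(t_i,t_{i+1})$. The exponents add up to $m+2$.
\end{proof}

Call $m\geq1$ \emph{periodic} if $m$ is even, or $m\equiv1 \bmod 3$, or $m\in\{3,5\}$. All $m\leq8$ are periodic.

\begin{lemma}\label{central}
If $m$ is periodic, then a positive power of $w$ is central in $G_m$.
\end{lemma}

\begin{proof}
Assume $m\geq2$. By Lemma \ref{shift} it suffices that $t_1$ and $t_2$ have finite orbits under conjugation by $w$. If $m$ is even, $w^{m/2+1}$ acts on $(t_1,t_2)$ as $H^{m+2}$. If $m$ is odd and $m\equiv1\bmod3$, the orbit of $t_1$ passes through $t_m$, $t_2$, $t_{m-1}$ and returns to $t_1$.

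If $m=3$, then $w^2$ fixes $t_2$, and $\cj{w^3}t_1=\cj{t_1}t_2$. Since $\cj wt_2=\cj{t_1}t_3$, we get $\cj{w^4}t_1=\cj{t_3t_1}t_3=t_1$.

If $m=5$, then $w^4$ fixes $t_1$ and $t_3$, and $\cj{w^4}t_2=\cj{t_3}t_4$. Hence
\[
\cj{w^4}t_4=\cj{w^5}t_2=\cj{t_5w}t_4=\cj{t_1t_2t_5t_3}t_5=\cj{t_1t_2}t_3=\cj{t_2}t_3 ,
\]
and $\cj{w^8}t_2=\cj{t_3t_2}t_3=t_2$.
\end{proof}

\begin{lemma}\label{auto}
Let $m=2N-2$ with $N\geq6$ divisible by $3$. Then $w^N$ is central in $G_m$. There are automorphisms $\Theta,\Psi$ of $G_m$ which fix $w$ and satisfy
\[
\Theta(t_i)=t_{i+1}\quad(i<m),\qquad \Psi(t_j,t_{j+1})=H(t_j,t_{j+1})\quad(j\text{ odd}).
\]
The square $\Theta^2$ is conjugation by $w$, and $\Psi^3=\mathrm{id}$.
\end{lemma}

\begin{proof}
Put $(t_{m+1},t_{m+2})=\cj w(t_{m-1},t_m)$. By Lemma \ref{shift} we have $\cj wt_i=t_{i+2}$ for all $i\in\ZZ/2N$, so $w^N$ is central. Every cyclic shift of a defining relation holds in $G_m$. Indeed it involves at most two of the $N$ pairs $(t_j,t_{j+1})$ with $j$ odd, so a power of $w$ moves it off the last pair. Thus $t_i\mapsto t_{i+1}$, $1\leq i\leq m$, defines an endomorphism $\Theta$. We have $\Theta(w)=t_1^{-1}wt_{m+1}=w$. Hence $\Theta(t_{m+1})=t_{m+2}$, and $\Theta^2$ is conjugation by $w$.

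For $\Psi$ we only have to check the relations between adjacent pairs $(a,b)$ and $(c,d)$. Let $(a',b',c',d')=(\cj ab,a,\cj cd,c)$. By Lemma \ref{triangle}(2), $a'$ commutes with $d'$. The pairs
\[
(a',c')=\cj{ca}(b,d),\qquad (b',c')=\cj{d^{-1}}(a,c),\qquad (b',d')=(a,c)
\]
braid. The triangle relations hold because $c'$ commutes with $\cj{a'}b'=b$ and $b'$ commutes with $\cj{c'}d'=d$. The other claims follow from the properties of $H$.
\end{proof}

\section{orbifold structure and a linear slice}

From now on $N=3k+3$. In the coordinates $x,y$ of \cite{lo} on the Hirzebruch surface $\mathbf F_{k+1}$, the divisor $D$ is supported on the fibre $x=\infty$. We use $X=1/x$ and $Y=y/x^{k+1}$, so this fibre is $X=0$. Put
\begin{align*}
V_3&=\{\,Y^3-3P(X)Y+Q(X)\mid \deg P\leq 2k+2,\ \deg Q\leq N\,\},\\
V_2&=\{\,f\in V_3\mid P(0)=1,\ P'(0)=0,\ Q(0)=2\,\}.
\end{align*}
In $V_2$ let $\cD$ be the hypersurface of curves which are singular on $\mathbf F_{k+1}$. In $V_3$ let $\cD$ consist of the singular curves and those with $Q(0)^2=4P(0)^3$. The torus $T_3=(\CC^*)^2$ acts on $V_3$ by $(P,Q)\mapsto(t^2P(aX),t^3Q(aX))$. Its subgroup $T_2=\{t=1\}$ acts on $V_2$. In this notation \cite[Thm.~1.2]{lo} says
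\begin{equation}\label{quot}
\begin{aligned}
\tri(4k,2k)&\cong(V_2-\cD)/T_2,\\
\tri(2k,2k,2k)&\cong(V_3-\cD)/(\CC\rtimes T_3),
\end{aligned}
\end{equation}
where $\CC$ translates $x$. For the first line, substitute $(Y-1)/3$ for $Y$ in the normal form of \cite{lo}. This gives the slice $Q'(0)=27$ of $V_2-\cD$, and $Q'(0)\neq0$ holds on all of $V_2-\cD$.

The homotopy groups of an orbifold are those of its Borel construction, so we may ignore the factor $\CC$. An orbifold is aspherical if these groups vanish in degrees at least $2$.

We regard $V_2$ as a vector space with origin $Y^3-3Y+2$. Then $a$ acts on $V_2$, and $t$ acts on $V_3$, with positive weights. Let $W_i\subset V_i$ be the subspace where $P$ is constant. It is not in general position, so we need the following form of the Lefschetz theorem.

\begin{lemma}\label{lef}
Let $\CC^*$ act diagonally on $V=\CC^{n+1}$ with positive weights. Let $\cD$ be an invariant hypersurface and $W\not\subset\cD$ a coordinate subspace. Let $Z\subset W$ be an invariant algebraic subset of codimension at least $3$ containing $0$. Suppose that for all $f\in W-Z$ and all small balls $B$ around $f$ the map
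\[
\pi_1(B\cap W-\cD)\to\pi_1(B-\cD)
\]
is onto. Then $\pi_1(W-\cD)\to\pi_1(V-\cD)$ is onto, and its kernel is normally generated by the images of the local kernels.
\end{lemma}

\begin{proof}
We use a special case of \cite[II.1.1]{gm}. Let $\phi:M\to\PP^n$ be a dominant morphism from a smooth connected variety, with all non-empty fibres of dimension one. Let $L_\delta$ be the $\delta$-neighbourhood of a plane $L\subset\PP^n$. Then for small $\delta$ the inclusion $\phi^{-1}(L_\delta)\subset M$ is bijective on $\pi_0$ and $\pi_1$.

Suitable powers of the coordinates define an invariant map $\phi:V-0\to\PP^n$. A general plane $L$ in the linear space $\phi(W-0)$ misses $\phi(Z-0)$. Let $K\subset W-Z$ be the intersection of $\phi^{-1}(L)$ with the unit sphere. Apply the quoted theorem to $V-\cD$ and to $W-\cD$, and retract towards the sphere by positive real scalings. We find that $K$ has arbitrarily small neighbourhoods $U$ in $V$ for which
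\[
U-\cD\subset V-\cD\qquad\text{and}\qquad U\cap W-\cD\subset W-\cD
\]
are bijective on $\pi_0$ and $\pi_1$.

The sets $B-\cD$ and $B\cap W-\cD$ are connected. So by hypothesis, a section over $B\cap W-\cD$ of a covering of $B-\cD$ extends uniquely. The same holds for an isomorphism of two coverings. By uniqueness and compactness, local extensions at the points of $K$ glue over $U-\cD$ for small $U$.

Consider the covering of $V-\cD$ given by the image of $\pi_1(W-\cD)$. It has a section over $W-\cD$, hence over $U-\cD$, so it has degree one. This proves surjectivity.

Let $R$ be the normal subgroup generated by the local kernels. The corresponding covering of $W-\cD$ extends over each $B-\cD$. Near $K$ these extensions are related by unique isomorphisms, which therefore satisfy the cocycle condition. So the covering extends over some $U-\cD$. Hence $R$ contains the kernel, and the opposite inclusion is clear.
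\end{proof}

Let $S_i\subset W_i$ be the set of curves with $P\neq0$ and $\deg Q=N-2$ which are smooth over $X\neq\infty$ and, if $i=3$, satisfy $Q(0)^2\neq4P^3$. It is Zariski open and dense in a subspace of codimension $2$. Its curves have an ordinary cusp at $x=y=0$.

Let $q_0$ be the coefficient of $X^N$ in $Q$, which is the constant term in the coordinates $x,y$. Near a point of $S_i$, a general line in $W_i$ in the direction of $q_0$ meets $\cD$ in two points. We call a geometric basis $a,b$ of loops around these two points a \emph{cusp pair}.

\begin{prop}\label{slice}
For $i=2,3$, the group $\piorb((V_i-\cD)/T_i)$ is the quotient of $\piorb((W_i-\cD)/T_i)$ by the relation $aba=bab$ for any one cusp pair.
\end{prop}

\begin{proof}
We apply Lemma \ref{lef} and then divide by the image of $\pi_1T_i$. Suppose that near $f\in W_i$ the set $\cD$ is a preimage under a holomorphic map $\Phi$ whose restriction to $W_i$ is a submersion. Then $(V_i,\cD)$ is locally the product of $(W_i,W_i\cap\cD)$ and a ball, so the local map is an isomorphism. Outside a subset of codimension $3$, every $f\in W_i\cap\cD$ falls under one of three cases.

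\emph{(a) $P\neq0$ and $\deg Q\geq N-1$.} The curve is smooth over $X=\infty$. Near $f$, membership in $\cD$ is decided by the functions $Q\pm2P^{3/2}$ near their multiple roots and near a root at $X=0$. Let $\Phi$ record their Weierstrass polynomials at these roots, up to translation if the root is not $0$. For $i=2$ the polynomial at $0$ is taken in the space of those without constant term.

At a root $X_0$ of multiplicity $\nu$, the differential of $\Phi$ records the variation of $Q$ modulo $(X-X_0)^{\nu-1}$, or modulo $X^\nu$ if $X_0=0$. These exponents add up to at most $\deg Q'+1\leq N$. By Hermite interpolation $\Phi|_{W_i}$ is a submersion.

\emph{(b) $i=3$, $P=0$, $\deg Q=N$, and either $Q$ has one double root, all other roots simple and $Q(0)\neq0$, or $Q$ has simple roots and $Q(0)=0$.} In the first case the curve has one cusp. The family $W_3$ unfolds it versally, as it contains the monomials $1$ and $Y$, and we let $\Phi$ be the map to the versal base. In the second case we take $\Phi=(P(0),Q(0))$.

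\emph{(c) $f\in S_i$.} The family $V_i$ contains the monomials $1$ and $y$, so it unfolds the cusp versally. Locally $\cD$ is given by a Weierstrass polynomial of degree $2$ in $q_0$, whose discriminant is the cube of a coordinate on $V_i$. By the Zariski--van Kampen theorem, any nearby cusp pair $a,b$ generates the local group of $W_i-\cD$, and the local group of $V_i-\cD$ is $\langle a,b\mid aba=bab\rangle$. So the local map is onto, and its kernel is normally generated by this relation.

A cusp pair at a point of $S_i$ close to $f$ is also a cusp pair at $f$. Since $S_i$ is connected, all these relations have the same normal closure in $\pi_1(W_i-\cD)$.
\end{proof}

\section{polynomials and chords}

Let $\cP$ be the space of monic polynomials $Q$ of degree $N$ for which $\pm2$ are not critical values. Let $\cP'\subset\cP$ be given by $Q(0)\neq\pm2$. We treat both spaces together. The \emph{special values} of $Q$ are its critical values and, in the case of $\cP'$, also $Q(0)$. Paths are composed from left to right.

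Put $R_0=[2,\infty)$, $R_1=(-\infty,-2]$ and $\Omega=\CC-(R_0\cup R_1)$. Let $\cC$ be the set of $Q$ with all special values in $\Omega$. The homotopy $\lambda^NQ(X/\lambda)$ contracts $\cC$ to $X^N$, and we use $\cC$ as base point. For $Q\in\cC$ the preimage of $R_0\cup R_1$ consists of $2N$ disjoint \emph{legs}. The leg $j\in\ZZ/2N$ runs from a solution of $Q=2(-1)^j$ to infinity in the direction of angle $\pi j/N$.

For $Q=X^N$ the legs start at $2N$ \emph{vertices} on the boundary of a disc. Let $B^0$ and $B^1$ be the braid groups of the even and of the odd vertices. They are taken in $\CC$ for $\cP$, and in $\CC^*$ for $\cP'$, in which case the disc is punctured at $0$.

A \emph{chord} is an arc $\alpha$ in the disc joining two vertices of equal parity, and $\sigma_\alpha$ is the counterclockwise half twist along it. For $\cP'$ we also admit \emph{spokes} $\alpha$ from a vertex to $0$. Then $\sigma_\alpha$ moves that vertex counterclockwise around $0$. Two spokes never count as disjoint.

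Let $t_j$ be the half twist along the straight chord $(j,j+2)$. The straight chord $(j,j+4)$ then gives $e_j=\cj{t_{j+2}}t_j$.

\begin{prop}\label{chords}
The fundamental group of $\cP$, respectively $\cP'$, is the quotient of $B^0*B^1$ by the relations $[\sigma_\alpha,\sigma_\beta]=1$ for all disjoint arcs $\alpha,\beta$ of opposite parity.
\end{prop}

\begin{proof}
Let $\cP_\varepsilon$ be the open subset with no special value on $R_{1-\varepsilon}$. The map $Q\mapsto Q^{-1}(2)$ embeds $\cP_0$ in the configuration space of $N$ points in $\CC$, respectively $\CC^*$. The homotopy $2+\lambda^N(Q(X/\lambda)-2)$, $0<\lambda\leq1$, preserves $\cP_0$ and moves any compact set of configurations into it. Hence $\pi_1\cP_0=B^0$, and likewise $\pi_1\cP_1=B^1$. As $\cP_0\cap\cP_1=\cC$, the union has fundamental group $B^0*B^1$.

Suppose that a simple critical value $v$ lies on $R_0$. Two lifts of $[v,\infty)$ start at the critical point. They form a line with ends in two even directions, and so define a chord $\alpha$. Two lifts of $[2,v]$ form an arc which joins two solutions of $Q=2$ and misses the other legs. Sliding $v$ towards $2$ shows that a counterclockwise crossing of $R_0$ is the half twist along this arc, which is $\sigma_\alpha$. In the same way, a crossing by $Q(0)$ gives $\sigma_\alpha$ for the spoke which lifts $[Q(0),\infty)$. The same holds for $R_1$.

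The complement of $\cP_0\cup\cP_1$ is the closed semi-algebraic set where both rays contain a special value. The critical values together with $Q(0)$ define a finite map on monic polynomials. So outside real codimension $3$ each ray contains just one special value, counted with multiplicity, and these two values are part of a local coordinate system. A meridian at such a point is a commutator of two elements $\sigma_\alpha^{\pm1},\sigma_\beta^{\pm1}$. The arcs are disjoint, because they lie over disjoint rays.

Conversely, every disjoint pair occurs. Extend the two arcs to infinity, add a short transverse segment to each chord, and prolong a spoke slightly beyond $0$. Draw legs at all other vertices. Map this graph to $R_0\cup R_1$ in the way just described. Each complementary region is a disc, along whose boundary the two slits of $\Omega$ alternate. So the map extends over it as a branched covering of $\Omega$. The Riemann existence theorem gives the required polynomial.
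\end{proof}

By \cite{kp}, the braid group of $n\geq3$ points in $\CC^*$ has the following presentation. The generators are the $n$ half twists between cyclically consecutive points and the rotation by one step. The relations are the cyclic braid and commutation relations, and that the rotation shifts the half twists. For $\cP'$ we let $\gamma\in B^0$ be the counterclockwise rotation, so that $\cj\gamma t_j=t_{j-2}$ for even $j$.

Let $W_i^\circ\subset W_i-\cD$ be given by $P\neq0$ and $\deg Q=N$, and put $\Gamma_i=\piorb(W_i^\circ/T_i)$. Normalising to $P=1$ and $Q$ monic, we get
\[
W_3^\circ/T_3=\cP'/\mu_{2N},\qquad W_2^\circ/T_2=\{Q\in\cP\mid Q(0)=2\}/\mu_N .
\]
Here a root of unity $a$ acts by $a^{-N}Q(aX)$, which fixes $X^N$. Let $\theta$ be the rotation of the $X$-plane by $-\pi/N$, and put $\rho=\theta^{-2}$. Then $\cj\theta t_j=t_{j+1}$, $\cj\rho t_j=t_{j-2}$ and
\[
\Gamma_3=\pi_1\cP'\rtimes\langle\theta\mid\theta^{2N}\rangle .
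\]
Up to translation, a polynomial with $Q(0)=2$ is a polynomial with a marked solution of $Q=2$. Hence $\Gamma_2$ is the stabiliser of the vertex $0$ in $\pi_1\cP\rtimes\langle\rho\mid\rho^N\rangle$.

\begin{prop}\label{loops}
The group $\piorb((V_i-\cD)/T_i)$ is the quotient of $\Gamma_i$ by the following relations:
\begin{enumerate}
\item $t_1t_2\cdots t_{2N-2}\,\rho=1$;
\item $t_j$ and $t_{j+1}$ braid, for a certain $j$ with $1\leq j\leq2N-4$;
\item $(\theta\gamma)^3=1$, if $i=3$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{slice} we have to identify a meridian of the hyperplane $\deg Q<N$, a cusp pair and, for $i=3$, a meridian of $P=0$. In the first two steps we take $P=1$ and choose a polynomial $Q_0$ with all special values in $\Omega$. For $i=2$ we require $Q_0(0)=2$.

(1) Let $\deg Q_0=N-1$ and $Q=(1-\xi X)Q_0$, where $\xi$ runs clockwise around a small circle. All special values stay in $\Omega$, except for one critical value $v\sim \mathrm{const}\cdot\xi^{1-N}$. It crosses the rays $2N-2$ times counterclockwise.

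The two lifts of $[1,\infty)\cdot v$ at the critical point form a line. It separates one sheet, near $X=1/\xi$, from the other $N-1$ sheets and from the origin. For non-real $v$, the single sheet therefore carries two consecutive legs $j,j+1$. In the coordinate where $Q$ is monic, $Q$ is on a large scale close to $X^{N-1}(X-r)$, and $v\sim\mathrm{const}\cdot r^N$. A half turn of $v$ thus turns $r$ by $\pi/N$ and changes the two legs to $j+1,j+2$. So the crossing in between is $t_j$.

During the whole loop the monic coordinate turns by $-2\pi/N$, and $\rho$ closes the path. For $i=3$ this gives a conjugate of $t_1\cdots t_{2N-2}\,\rho$. For $i=2$ we keep the marked leg in position $0$. It moves only at the crossing $t_{2N-2}=t_{-2}$, after which $\rho$ restores its position and puts the single sheet at the legs $1,2$. We obtain the same word up to cyclic permutation.

(2) Let $\deg Q_0=N-2$ and $Q=(1-\xi X)^2Q_0+u\,\xi^NX^N$, with $\xi$ small and fixed and $|u|\leq3$. This is a disc in a $q_0$-line close to $S_i$. There are two critical points of size $1/\xi$. One has a value close to $u$. The other has a value $v\sim\mathrm{const}\cdot\xi^{2-N}$, which we place near the imaginary axis by the choice of $\xi$. The remaining special values stay in $\Omega$.

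The loops of $u$ from $0$ around $2$ and $-2$ form a cusp pair, and each crosses one ray once. The line over $[1,\infty)\cdot v$ now separates the two sheets near $X=1/\xi$ from the others and from the origin. These sheets carry four consecutive legs $j,\dots,j+3$, so the two loops are $t_j$ and $t_{j+1}$. For $i=2$ none of the four legs is marked, whence $1\leq j\leq 2N-4$. For $i=3$ we conjugate by a power of $\theta$.

(3) Take $Y^3-3PY+X^N+1$, where $P$ runs clockwise around a small circle. The normalised polynomial is $X^N+c$ with $c=P^{-3/2}$, and $c$ makes three half turns counterclockwise. Starting in the lower half plane, the crossings are $\gamma$, $\cj\theta\gamma$, $\gamma$. The monic coordinate turns by $3\pi/N$, so $\theta^3$ closes the path. As $\theta^2$ commutes with $\gamma$, the product is $(\gamma\theta)^3$.
\end{proof}

\section{proofs of the presentations}

\begin{proof}[Proof of Theorem \ref{two}]
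Put $m=2N-3=6k+3$. We first find a presentation of $\Gamma_2$.

Let $F=(B^0*B^1)\rtimes\langle\rho\rangle$, and let $F_0\subset F$ be the stabiliser of the vertex $0$. The group $F$ is the amalgam of the groups $B^\varepsilon\rtimes\langle\rho\rangle$ over $\langle\rho\rangle$, and $\langle\rho\rangle$ is simply transitive on the even vertices. So $F_0$ is simply transitive on the edges of the Bass--Serre tree. Hence $F_0=A*B^1$, where $A$ is the stabiliser of $0$ in $B^0\rtimes\langle\rho\rangle$. The factor $B^1$ is the braid group with standard generators $t_1,t_3,\dots,t_m$.

To describe $A$, let $\delta=t_{m-1}\cdots t_2t_0$ be the rotation braid in $B^0$. The element $\zeta=\delta\rho^{-1}$ is central in $B^0\rtimes\langle\rho\rangle$ and fixes all even vertices. That group is $B^0\times\langle\zeta\rangle$ modulo $\zeta^N=\delta^N$. The stabiliser of $0$ in $B^0$ is the braid group of $N-1$ points in $\CC^*$. Its rotation is $\delta t_0=t_{-2}\delta$, and $(\delta t_0)^{N-1}=\delta^N$. Put
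\[
\tau=t_{-2}\,\rho=\delta t_0\,\zeta^{-1}.
\]
The relation $\zeta^N=\delta^N$ becomes $\zeta=\tau^{N-1}$. By the presentation of \cite{kp}, $A$ is therefore generated by $t_2,t_4,\dots,t_{m-1}$ and $\tau$, with the usual braid group relations among the $t_i$ and
\begin{equation}\label{even}
\cj\tau t_{i+2}=t_i\quad(i=2,4,\dots,m-3),\qquad \cj{\tau^2}t_2=t_{m-1}.
\end{equation}

The set of commutators in Proposition \ref{chords} is $\rho$-invariant, and $F=F_0\langle\rho\rangle$. So $\Gamma_2$ is the quotient of $F_0$ by their normal closure in $F_0$. An odd chord disjoint from an even chord $\alpha$ gives a word in the $t_j$ on the same side of $\alpha$. It is thus enough to impose that $t_j$, for odd $j$, commutes with all even chords not ending at $j+1$.

\emph{Chords not ending at $0$.} These give words in the chords between consecutive members of $2,4,\dots,2N-2$ with $j+1$ omitted. For $1\leq j\leq m$ we get the relations
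\begin{equation}\label{mixed}
[t_i,t_j]=1\quad(i-j\text{ odd},\ |i-j|>1),\qquad T(t_{j-1},t_j,t_{j+1}),
\end{equation}
with all indices in $[1,m]$. The relations \eqref{mixed} also hold for even $j$, since they come from disjoint chords, and we include these. By the same argument with the parities exchanged, they imply that the chord $t_{-1}$ commutes with $t_2,t_4,\dots,t_{m-1}$. This covers $j=-1$.

\emph{Chords ending at $0$.} Here $1\leq j\leq m$. Any two such chords avoiding $j+1$ are conjugate by a half twist, or its inverse, along a chord avoiding both $0$ and $j+1$. So one chord suffices for each $j$. For $j<m$ we take $t_{-2}=\tau\rho^{-1}$ and get
\begin{equation}\label{odd}
\cj\tau t_{j+2}=t_j\qquad(j=1,3,\dots,m-2).
\end{equation}
For $j=m$ we take $t_0=(t_{m-1}\cdots t_4t_2)^{-1}\tau^{N-1}\rho$ and get $\cj{\tau^{N-1}}t_{m-2}=\cj{t_{m-1}\cdots t_4t_2}t_m$. By \eqref{mixed} and \eqref{odd} this is
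\begin{equation}\label{last}
\cj{\tau^2}t_1=\cj{t_{m-1}}t_m .
\end{equation}
This completes the presentation of $\Gamma_2$.

Now we apply Proposition \ref{loops}. By Lemma \ref{triangle}(1), relation (2) forces all pairs $t_i,t_{i+1}$ to braid. By Lemma \ref{triangle}(2), the relations without $\tau$ are then exactly those of $G_m$. Relation (1) says $\tau=w^{-1}$. After this substitution \eqref{even}, \eqref{odd} and \eqref{last} become
\[
\cj wt_i=t_{i+2}\quad(i\leq m-2),\qquad \cj{w^2}(t_{m-1},t_m)=H^{-1}(t_1,t_2).
\]
Since $3$ divides $m$, these hold in $G_m$ by Lemma \ref{shift}. With \eqref{quot} the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Now $m=2N-2$, and we read indices modulo $2N$. We first simplify the relations of Proposition \ref{chords} for $\cP'$.

Of two disjoint arcs, one is a chord which cuts off a part of the disc containing neither $0$ nor the other arc. Its half twist is a word in the $t_j$ in that part. Up to conjugation by $\theta$, the relations therefore say that $t_j$, for odd $j$, commutes with all even arcs disjoint from it. The group generated by these arcs is generated by the $t_i$ with $i\neq j\pm1$ even, by $e_{j-1}$, and by the loop $s_{j-1}$ of the spoke at $j-1$. We have
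\begin{equation}\label{spoke}
\gamma=t_{j+2N-5}\cdots t_{j+3}\,t_{j+1}\,t_{j-1}\,s_{j-1}.
\end{equation}
Given the other relations and Lemma \ref{triangle}(1), the relation $[s_{j-1},t_j]=1$ is thus equivalent to $\cj\gamma t_j=\cj{t_{j-1}}t_j$.

Put $\psi=\theta\gamma$. It follows that $\Gamma_3$ is generated by the $t_i$, $\theta$ and $\psi$, subject to these relations:
\begin{itemize}
\item $t_i,t_j$ commute at cyclic distance greater than $2$ and braid at distance $2$;
\item $T(t_i,t_{i+1},t_{i+2})$ and $\cj\theta t_i=t_{i+1}$ for all $i$;
\item $\theta^{2N}=1$, $[\psi,\theta^2]=1$, and $\cj\psi(t_j,t_{j+1})=H(t_j,t_{j+1})$ for odd $j$.
\end{itemize}
Proposition \ref{loops} adds $\theta^2=w$, the braid relations at distance $1$, and $\psi^3=1$.

All relations in the theorem are consequences of these. Conversely, in the group of the theorem define $t_{m+1},t_{m+2}$ by conjugation with $\theta$. The cyclic relations among the $t_i$ are conjugates of relations of $G_m$. The element $\psi$ commutes with $t_jt_{j+1}$ for odd $j<m$, hence with $w=\theta^2$. So it also acts on $(t_{m+1},t_{m+2})$ as required. This proves the presentation.

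Let $\bar G=G_m/\langle w^N\rangle$. By Lemma \ref{auto} there is an extension of $\bar G$ of index $2$ by an element $\theta$ which acts as $\Theta$ and has square $w$. There is also the semi-direct product $\bar G\rtimes_\Psi\ZZ/3$. Our presentation is that of the amalgam of these two groups over $\bar G$. So $\bar G$ embeds as a normal subgroup with quotient $\ZZ/2*\ZZ/3$.
\end{proof}

\section{abelian subgroups and asphericity}

Call a family of integer intervals in $[1,m]$ \emph{admissible} if each has periodic cardinality, and any two are nested or at distance at least $3$. For a member $I$, let $z_I\in G_m$ be a positive power of the increasing product of the $t_i$, $i\in I$, which commutes with these $t_i$. It exists by Lemma \ref{central}.

\begin{lemma}\label{abelian}
For an admissible family, the $z_I$ form a basis of a free abelian subgroup of $G_m$.
\end{lemma}

\begin{proof}
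The $z_I$ clearly commute. To prove independence we use a representation of Burau type on $\CC^m$ with basis $v_1,\dots,v_m$. Fix a transcendental number $q$ and let $t_i$ act as $1-v_i\otimes\beta_i$, where
\[
\beta_i(v_j)=\begin{cases}1+q& j=i,\\ 1& j-i\in\{1,2\},\\ q& i-j\in\{1,2\},\\ 0&\text{otherwise.}\end{cases}
\]
The commutation relations are clear. The braid relations follow from $\beta_i(v_j)\beta_j(v_i)=q$. The relation $T(t_i,t_{i+1},t_{i+2})$ follows from
\[
\beta_{i+1}(t_{i+2}v_i)=\beta_{i+1}(v_i-qv_{i+2})=0,\qquad
\beta_i(t_{i+2}^{-1}v_{i+1})=\beta_i(v_{i+1}-v_{i+2})=0 .
\]

Let $E_I$ be the span of the $v_i$ with $i\in I$. For $i\in I$, the element $z_I$ commutes with $t_i$ and so has $v_i$ as an eigenvector. Since $t_iv_{i+1}=v_{i+1}-v_i$, the eigenvalues all equal one number $\lambda$. As $z_I$ acts trivially on $\CC^m/E_I$, we see that $\lambda^{|I|}=\det z_I$ is a positive power of $-q$. Hence $z_I^n-1$ has image $E_I$ for all $n\neq0$.

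Suppose that $\prod z_J^{n_J}=1$, and let $I$ be maximal with $n_I\neq0$. Then $E_I$ lies in the sum of the other $E_J$ with $n_J\neq0$. So $I$ is covered by its proper subintervals in the family. This is impossible, because the maximal ones among them have distance at least $3$ from each other.
\end{proof}

\begin{lemma}\label{count}
For $k\geq3$ there is an admissible family of $5k+4$ intervals in $[1,6k+2]$.
\end{lemma}

\begin{proof}
For $k=3$ take the $19$ intervals
\[
[1,n],\ [11,10+n]\quad(1\leq n\leq8),\qquad [1,18],\quad[1,19],\quad[1,20].
\]
To pass from $m=6k+2$ to $m+6$, add $[m+3,m+2+n]$ for $1\leq n\leq4$, and $[1,m+6]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonasph}]
By the Andreotti--Frankel theorem, a smooth affine variety of dimension $n$ has the homotopy type of a complex of dimension at most $n$. If it is aspherical, every subgroup of its fundamental group has cohomological dimension at most $n$.

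The locus of type $(4k,2k)$ is a hypersurface complement in $\CC^{5k+3}$. Its group $G_{6k+3}$ contains $\ZZ^{5k+4}$ by Lemmas \ref{abelian} and \ref{count}. So it is not aspherical.

The locus of type $(6k)$ is $U/\CC^*$ for a hypersurface complement $U\subset\CC^{5k+3}$ with $\pi_1U=G_{6k+2}$, see \cite[Thm.~1.2, proof of Cor.~1.3, Rem.~6.1]{lo}. This group also contains $\ZZ^{5k+4}$, so $U$ is not aspherical. The higher homotopy groups of $U$ inject into those of the orbifold $U/\CC^*$.

For type $(2k,2k,2k)$, add $[1,6k+4]$ to the family of Lemma \ref{count}, with central element $w^N$. Lemma \ref{abelian} shows that the other $z_I$ generate a group $\ZZ^{5k+4}$ in $G_{6k+4}/\langle w^N\rangle$. By Theorem \ref{three} it embeds in the orbifold fundamental group. The spoke at the vertex $0$ is disjoint from the chords of $t_1,\dots,t_{6k+2}$, so $s_0$ commutes with this subgroup. By \eqref{spoke}, $s_0$ maps to $\theta^{-1}\psi\in\ZZ/2*\ZZ/3$, which has infinite order. Hence the orbifold fundamental group contains $\ZZ^{5k+5}$.

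Suppose that this orbifold were aspherical. By \eqref{quot}, $V_3-\cD$ would be aspherical, and its fundamental group would be a central extension of the orbifold group by $\ZZ^2$. The preimage of $\ZZ^{5k+5}$ would be torsion free nilpotent of Hirsch length $5k+7$, hence of cohomological dimension $5k+7$. On the other hand $\dim V_3=5k+7$. A unique translation of $x$ makes the sum of the $2N$ branch points, counted with multiplicity, equal to zero. So $V_3-\cD$ is the product of $\CC$ and a smooth affine variety of dimension $5k+6$. This is a contradiction.
\end{proof}

\end{document}
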